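\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\ff}{\mathcal F}
\newcommand{\mm}{\mathcal M}
\newcommand{\bb}{\mathcal B}
\newcommand{\sss}{\mathcal S}
\newcommand{\qq}{\mathcal Q}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Intersecting families with a prescribed subfamily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What is the largest intersecting family of $k$-subsets of $[n]$ that contains a given family $\mm$? Kupavskii studied this question for families $\mm$ that are minimal with respect to their common intersection. For $2k<n\le k^2/(2000\log^2k)$ we answer it for every $\mm$ with at most $k-3$ sets, with no assumption on its structure: one should add to $\mm$ all sets that contain a suitable element and meet every set of $\mm$. We obtain the same answer for a wide class of much larger families, whose size may be exponential in $k$ when $n=O(k)$.
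\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, $[a,b]=\{a,\ldots,b\}$, and $\binom Xk$ for the collection of $k$-element subsets ({\it $k$-sets}) of $X$. Logarithms are to base $2$. A family of sets is {\it intersecting} if no two of its sets are disjoint. For $\ff\subset\binom{[n]}k$ and $x\in[n]$, put $\ff(\bar x):=\{F\in\ff: x\notin F\}$. The {\it diversity} of $\ff$ is $\gamma(\ff):=\min_x|\ff(\bar x)|$.

Let $n>2k$. By the Erd\H os--Ko--Rado theorem \cite{EKR}, an intersecting family in $\binom{[n]}k$ has at most $\binom{n-1}{k-1}$ sets. Hilton and Milner \cite{HM} determined the largest such families with $\gamma(\ff)\ge1$. Frankl \cite{Fra} extended their theorem to larger diversity. We will use his result in the following form.

\begin{thm}[Kupavskii and Zakharov \cite{KZ}]\label{thmkz}
Let $n>2k$ and $3\le u\le k$. If $\ff\subset\binom{[n]}k$ is intersecting and $\gamma(\ff)\ge\binom{n-u-1}{n-k-1}$, then
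$$|\ff|\le\binom{n-1}{k-1}+\binom{n-u-1}{n-k-1}-\binom{n-u-1}{k-1}.$$
\end{thm}

Finer results take into account the shape of the part of $\ff$ that avoids its most popular element. For an intersecting family $\mm\subset\binom{[2,n]}k$, put
$$\ff_{\mm}:=\mm\cup\Big\{F\in\binom{[n]}k:\ 1\in F,\ F\cap M\ne\emptyset\text{ for all }M\in\mm\Big\}.$$
This is the largest intersecting family $\ff$ with $\ff(\bar1)=\mm$. Families of this form, for particular $\mm$, appear in the theorems of Han and Kohayakawa \cite{HK} and of Kostochka and Mubayi \cite{KM}. Both theorems were generalized, for $k\ge5$, by the following result. A family $\mm$ is {\it minimal w.r.t.\ common intersection} if deleting any of its sets enlarges $\bigcap_{M\in\mm}M$.

\begin{thm}[Kupavskii \cite{Kup}]\label{thmkup}
Let $n>2k\ge8$ and let $\ff\subset\binom{[n]}k$ be intersecting, with $\gamma(\ff)=|\ff(\bar1)|$. If $\mm\subset\ff(\bar1)$ is minimal w.r.t.\ common intersection and $|\bigcap_{M\in\mm}M|\ge3$, then $|\ff|\le|\ff_{\mm}|$.
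\end{thm}

We refer to Huang and Kupavskii \cite{HuK} for related results on cross-intersecting families. The proof of Theorem~\ref{thmkup} relies on both assumptions on $\mm$. Together they force $|\mm|\le k-2$, because every set of $\mm$ misses an element that lies in all the other sets. Our main result says that, for $n$ up to almost $k^2$, this bound on the size is the only assumption needed.

\begin{thm}\label{thmmain}
Let $k\ge2$ and $2k<n\le k^2/(2000\log^2k)$. Let $\ff\subset\binom{[n]}k$ be intersecting, with $\gamma(\ff)=|\ff(\bar1)|$. Then for every $\mm\subset\ff(\bar1)$ with $|\mm|\le k-2$ we have
\begin{equation}\label{eqmain}|\ff|\le|\ff_{\mm}|.\end{equation}
If $|\mm|\le k-3$, then equality holds only for $\ff=\ff_{\mm}$.
\end{thm}

Both bounds on $|\mm|$ are best possible. Fix a $(k-1)$-set $K\subset[2,n]$. Let $\sss$ consist of all $n-k$ sets in $\binom{[2,n]}k$ that contain $K$, and let $\mm$ consist of $l\le k-1$ of them. Then $\gamma(\ff_{\sss})=|\sss|$ and
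$$|\ff_{\sss}|-|\ff_{\mm}|=n-k-l-\binom{n-k-l}{k-1-l}.$$
This is positive for $l=k-1$ and zero for $l=k-2$.

The range of $n$ is best possible up to a factor $O(\log^2k)$. Let $k\ge30$ and $n\ge2k^2$. Let $\sss$ consist of all sets in $\binom{[2,n]}k$ that contain $[2,5]$, and let $\mm$ consist of $k-2$ of them that are pairwise disjoint outside $[2,5]$. Again $\gamma(\ff_{\sss})=|\sss|$, and
$$|\ff_{\sss}|-|\ff_{\mm}|\ge\binom{n-5}{k-4}-(k-2)-(k-4)^{k-2}n>0.$$

In the first example, many sets of $\mm$ crowd around a single $k$-set outside $\mm$. Our second result shows that $\mm$ may be much larger if this does not happen. We say that $\sss\subset\binom Xk$ is {\it $D$-isolated} (in $X$) if for every $B\in\binom Xk\setminus\sss$ there is a set $I\subset X\setminus B$ with $|I|\le k/2$ that meets each $S\in\sss$ with $|S\setminus B|\le D$. Examples include:
\begin{itemize}
\item any family in which $|S\setminus S'|>2D$ for all distinct $S,S'$;
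\item the family of all $k$-sets that contain one of $C_1,\ldots,C_r$, for any sets $C_j$ and $r\le k/2$.
\end{itemize}
Given $n>2k$, we call an integer $D$ {\it admissible} for an integer $m\ge1$ if
\begin{equation}\label{eqadm}i:=\Big\lceil\frac nk\log(4m)\Big\rceil\le k,\qquad\binom ni\le2^D,\qquad D\le\frac k{100}.\end{equation}
For every $C$ there is $c>0$ such that, for $n\le Ck$ and large $k$, the number $\lfloor k/100\rfloor$ is admissible for all $m\le2^{ck}$.

\begin{thm}\label{thmiso}
Let $n>2k$, let $D$ be admissible for $m$, and let $\sss\subset\binom{[2,n]}k$ be a $D$-isolated family with at most $m$ sets. Let $\ff\subset\binom{[n]}k$ be intersecting, with $\gamma(\ff)=|\ff(\bar1)|$, and put $\mm:=\ff(\bar1)\cap\sss$. Then $|\ff|\le|\ff_{\mm}|$, with equality only for $\ff=\ff_{\mm}$.
\end{thm}

Neither theorem requires the sets of $\mm$ to have a common element. Because of this, we can drop the distinguished element from the hypotheses altogether.

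\begin{cor}\label{cor}
Let $\mm\subset\binom{[n]}k$ be intersecting. Assume that one of the following holds.
\begin{enumerate}
\item $k\ge2$, $2k<n\le k^2/(2000\log^2k)$ and $|\mm|\le k-3$.
\item $n>2k$, $\mm\ne\emptyset$, and $\mm$ is $D$-isolated in $[n]$ for some $D$ admissible for $|\mm|$.
\end{enumerate}
Then every largest intersecting family in $\binom{[n]}k$ that contains $\mm$ has the form
$$\mm\cup\Big\{F\in\binom{[n]}k:\ x\in F,\ F\cap M\ne\emptyset\text{ for all }M\in\mm\Big\}$$
for some $x\in[n]$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take a largest such family $\ff$ and relabel the elements so that $\gamma(\ff)=|\ff(\bar1)|$. Put $\mm_0:=\mm(\bar1)$. The family $\ff_{\mm_0}$ is the displayed family with $x=1$. It is intersecting and contains $\mm$, so $|\ff|\ge|\ff_{\mm_0}|$. In the first case, Theorem~\ref{thmmain} gives $\ff=\ff_{\mm_0}$. In the second case, $\mm_0$ is $D$-isolated in $[2,n]$, and we apply Theorem~\ref{thmiso} with $\sss=\mm_0$.
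\end{proof}

The proofs are given in the next section. As in the bipartite switching method of \cite{FK,KZ,Kup}, we exchange sets avoiding $1$ for a larger number of sets containing $1$. The idea of routing the new sets through a transversal of $\mm$ is taken from the last step of the proof in \cite{Kup}. We use no shifting. Instead, Theorem~\ref{thmkz} shows that few sets have to be exchanged, and we show that a small family expands even after the neighbours blocked by $\mm$ are removed.

\medskip
{\bf Remark.} These results fall short of a full solution of the problem. We do not determine the optimum for large families $\mm$ that are not isolated, or for $n$ of order $k^2$ and above. In particular, Theorem~\ref{thmmain} does not contain Theorem~\ref{thmkup}, which has no upper bound on $n$. The two examples above show that the answer takes a different form in both situations.

\section{Proofs of Theorems~\ref{thmmain} and~\ref{thmiso}}

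\subsection{Preliminaries}

Throughout, $X:=[2,n]$ and $d:=n-2k\ge1$, so that $|X|=2k-1+d$. For $\bb\subset\binom Xk$, put
$$N(\bb):=\Big\{A\in\binom X{k-1}:\ A\cap B=\emptyset\text{ for some }B\in\bb\Big\}.$$
For an intersecting $\mm\subset\binom Xk$ we have $|\ff_{\mm}|=\binom{n-1}{k-1}-|N(\mm)|+|\mm|$. Hence
\begin{equation}\label{eqlow}|\ff_{\mm}|\ge\binom{n-1}{k-1}-|\mm|\binom{n-k-1}{k-1}.\end{equation}
Also, if $\bb\cap\mm=\emptyset$ and $\mm\cup\bb$ is intersecting, then
\begin{equation}\label{eqswitch}|\ff_{\mm\cup\bb}|=|\ff_{\mm}|+|\bb|-|N(\bb)\setminus N(\mm)|.\end{equation}

Let $D$ be admissible for $m$, and let $i$ be as in \eqref{eqadm}. From $2^D\ge\binom ni\ge(n/i)^i\ge2^i$ we get $i\le D\le k/100$. Thus $n/i>200$, and the same inequality gives
\begin{equation}\label{eqD}D\ge7i\ge\frac{7n}k\log(4m).\end{equation}
In particular, $k\ge100$ and $n\le k^2$.

\begin{lem}\label{lemdiv}
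Let $D$ be admissible for $m$. If $\ff\subset\binom{[n]}k$ is intersecting and
$|\ff|\ge\binom{n-1}{k-1}-m\binom{n-k-1}{k-1}$, then $\gamma(\ff)<2^D$.
\end{lem}

\begin{proof}
Put $L:=n-k-1=k-1+d$, and assume that $\gamma(\ff)\ge2^D\ge\binom{L+i}i$. Theorem~\ref{thmkz} with $u=k-i$ gives
$$\binom{n-1}{k-1}-|\ff|\ge\binom{L+i}{k-1}-\binom{L+i}i.$$
Since $i+1\le k-1\le L-1$, we have
$$\binom{L+i}{k-1}\ge\binom{L+i}{i+1}=\frac L{i+1}\binom{L+i}i\ge2\binom{L+i}i.$$
For $j\le i$ we have $d+j\le n-k$. Together with $n\le k^2$, this gives $\frac{k-1}{d+j}\ge\frac kn$. Therefore
$$\binom{L+i}{k-1}\Big/\binom L{k-1}=\prod_{j=1}^i\Big(1+\frac{k-1}{d+j}\Big)\ge\Big(1+\frac kn\Big)^i\ge2^{ik/n}\ge4m.$$
Altogether $\binom{n-1}{k-1}-|\ff|\ge2m\binom L{k-1}$, a contradiction.
\end{proof}

The next definition describes the sets that can be exchanged. Fix $D$ and $\sss\subset\binom Xk$. We call $B\in\binom Xk\setminus\sss$ {\it roomy} if there is a family $\qq_B$ of subsets of $X\setminus B$ with the following properties.
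\begin{itemize}
\item[(a)] $\emptyset\in\qq_B$, and $B\cup Q$ contains no set of $\sss$ for any $Q\in\qq_B$.
\item[(b)] If $d\le D$, then every $Q\in\qq_B$ with $|Q|<d$ lies in at least $D+2$ sets of $\qq_B$ of size $|Q|+1$.
\item[(c)] If $d>D$, then $\qq_B$ has at least $2^D$ sets of size $d$.
\end{itemize}

\begin{lem}\label{lemexp}
If $\bb$ is a family of roomy sets and $1\le|\bb|<2^D$, then $|N(\bb)\setminus N(\sss)|>|\bb|$.
\end{lem}

\begin{proof}
For $0\le j\le d$, put
$$\bb_j:=\{B\cup Q:\ B\in\bb,\ Q\in\qq_B,\ |Q|=j\}.$$
By (a), the complement in $X$ of a set from $\bb_d$ is a $(k-1)$-set that belongs to $N(\bb)\setminus N(\sss)$. So it suffices to show that $|\bb_d|>b:=|\bb|$. For $d>D$ this follows from (c).

Let $d\le D$. Since $|\bb_0|=b$, it is enough to show that $|\bb_j|\ge b$ implies $|\bb_{j+1}|>b$ for $j<d$. Suppose this fails. Consider the subgraph of the hypercube $2^X$ spanned by $\bb_{j+1}$ and any $b$ sets of $\bb_j$. It has at most $2b$ vertices and, by (b), at least $(D+2)b$ edges. But $v$ vertices of a hypercube span at most $\frac v2\log v$ edges \cite{Hart}, which here is at most $(D+1)b$.
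\end{proof}

\begin{prop}\label{prop}
Let $D$ be admissible for $m$, let $\sss\subset\binom Xk$ have at most $m$ sets, and assume that every set in $\binom Xk\setminus\sss$ is roomy. Let $\ff\subset\binom{[n]}k$ be intersecting, with $\gamma(\ff)=|\ff(\bar1)|$, and put $\mm:=\ff(\bar1)\cap\sss$. Then $|\ff|\le|\ff_{\mm}|$, with equality only for $\ff=\ff_{\mm}$.
\end{prop}

\begin{proof}
Assume that $|\ff|\ge|\ff_{\mm}|$, and put $\bb:=\ff(\bar1)\setminus\sss$. By \eqref{eqlow} and Lemma~\ref{lemdiv}, $|\bb|<2^D$. If $\bb\ne\emptyset$, then Lemma~\ref{lemexp} gives
$$|N(\bb)\setminus N(\mm)|\ge|N(\bb)\setminus N(\sss)|>|\bb|.$$
By \eqref{eqswitch}, we then have $|\ff|\le|\ff_{\mm\cup\bb}|<|\ff_{\mm}|$, a contradiction. So $\ff(\bar1)=\mm$. This implies $\ff\subset\ff_{\mm}$, and hence $\ff=\ff_{\mm}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmiso}}

By Proposition~\ref{prop}, we only need to check that each $B\in\binom Xk\setminus\sss$ is roomy. Take the set $I$ from the definition of a $D$-isolated family, and enlarge it within $X\setminus B$ so that $|I|=\lfloor k/2\rfloor$. Put
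$$Y:=X\setminus(B\cup I),\qquad a:=k-1-|I|.$$
Then $|Y|=a+d$ and $a\ge k/3$. Let $\qq_B$ consist of all $Q\subset Y$ such that $B\cup Q$ contains no set of $\sss$. Property (a) holds by definition. A set $S\in\sss$ can lie in $B\cup Q$ only if it misses $I$, and in that case $|S\cap Y|=|S\setminus B|>D$.

If $d\le D$, it follows that $\qq_B$ contains all subsets of $Y$ of size at most $d$. A subset of size less than $d$ has more than $a\ge D+2$ one-element extensions, which gives (b).

Let $d>D$, and let $Q$ be a uniformly random $d$-subset of $Y$. For each $S\in\sss$, the probability that $S\subset B\cup Q$ is at most
$$\Big(1-\frac a{a+d}\Big)^D\le e^{-kD/(3n)}\le\frac1{4m},$$
by \eqref{eqD}. Since $\min\{a,d\}\ge D+1$, the number of $d$-sets in $\qq_B$ is at least
$$\frac34\binom{a+d}d\ge\frac34\cdot2^{D+1}\ge2^D.$$
This gives (c) and proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thmmain}}

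Put $i:=\lceil\frac nk\log(4n)\rceil$ and $D:=\lceil i\log n\rceil$. The assumption on $n$ implies $k>4000$ and $n\le k^2$. Hence
$$i\le\frac{8n\log k}k\le\frac k{250\log k},\qquad D\le\frac k{125}+1\le\frac k{100}.$$
As $\binom ni\le n^i\le2^D$, the number $D$ is admissible for $m=n$.

We first construct a family $\sss$ with $\mm\subset\sss\subset\binom Xk$ such that
\begin{itemize}
\item[(i)] $|\sss|\le n$, and every set in $\binom Xk\setminus\sss$ is roomy;
\item[(ii)] all sets of $\sss\setminus\mm$ contain a common $(k-1)$-set.
\end{itemize}

\medskip
{\bf Case 1.} {\it Some $(k-1)$-set $K$ lies in at least $0.6k$ sets of $\mm$.}

Let $\sss$ be the union of $\mm$ and the family of all $k$-subsets of $X$ that contain $K$. Then $|\sss|\le n$ and (ii) holds. A $k$-set $B\notin\sss$ misses an element of $K$. It also misses an element of each of the at most $0.4k$ sets of $\mm$ that do not contain $K$. These at most $0.4k+1\le k/2$ elements meet all sets of $\sss$. Thus $\sss$ is $D$-isolated, and (i) follows from the previous subsection.

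\medskip
{\bf Case 2.} {\it There is no such $K$.}

Call $B\in\binom Xk\setminus\mm$ {\it crowded} if at least $0.85k$ elements $x\in X\setminus B$ satisfy $M\setminus B=\{x\}$ for some $M\in\mm$. We claim that there is at most one crowded set.

Suppose that $B\ne B'$ are both crowded. For each $x$ as above, select one such set $M$, and do the same for $B'$. At least $1.7k-(k-2)=0.7k+2$ sets are selected both times. In particular, $|B'\setminus B|\le2$. Their elements outside $B$ are distinct, so for at least $0.7k$ of these sets $M$ the element $x\in M\setminus B$ is not in $B'$. For such $M$ we have $M\setminus B'=\{x\}$, and hence $M\setminus\{x\}=B\cap B'$. So the $(k-1)$-set $B\cap B'$ lies in at least $0.7k$ sets of $\mm$, contrary to the assumption of this case.

Let $\sss$ be $\mm$ together with the crowded set, if there is one. Then $|\sss|\le k-1$ and (ii) holds. We now show that any $B\in\binom Xk\setminus\sss$ is roomy. Put
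$$\Sigma:=\{x:\ S\setminus B=\{x\}\text{ for some }S\in\sss\},\qquad W:=X\setminus(B\cup\Sigma),\qquad a:=k-1-|\Sigma|.$$
Then $|W|=a+d$. Since $B$ is not crowded, $|\Sigma|\le0.85k+1$, and so $a\ge0.15k-2$.

At least $|\Sigma|$ sets of $\sss$ meet $\Sigma$, so at most $a$ sets of $\sss$ miss it. Each of the latter has at least two elements in $W$, and we select two. The selected pairs form a graph $\Gamma$ on $W$ with $e\le a$ edges. If $Q\subset W$ is independent in $\Gamma$, then $B\cup Q$ contains no set of $\sss$.

Assume first that $d\le D$. At most $a/2$ vertices of $\Gamma$ have degree at least $4$. Let $\qq_B$ consist of the independent sets all of whose vertices have degree at most $3$. A set in $\qq_B$ of size less than $d$ has at least
$$\frac a2+d-4(d-1)\ge0.075k-3D+3\ge D+2$$
one-element extensions in $\qq_B$. This gives (b).

Now assume that $d>D$, and let $\qq_B$ consist of all independent sets. If $\Gamma$ has a vertex cover of size at most $a-D-1$, then it has an independent set of size $d+D+1$. This set has $\binom{d+D+1}d\ge2^D$ subsets of size $d$, which gives (c).

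Otherwise, take an inclusion-maximal collection of edge-disjoint paths with two edges each, and let $p$ be their number. The remaining $e-2p$ edges form a matching. The centres of the paths, together with one end of each matching edge, form a vertex cover. Hence $e-p\ge a-D$, and so $p\le D$. At most $3p$ matching edges touch the paths. Therefore, at least
$$e-5p\ge a-5D\ge D+1$$
edges of $\Gamma$ are connected components.

Delete $D+1$ of these edges together with their vertices. The remaining graph has $a+d-2(D+1)$ vertices and at most $a-(D+1)$ edges, so it has an independent set of size $d-D-1$. Adding one end of each deleted edge produces $2^{D+1}$ independent $d$-sets in $\Gamma$. This gives (c) and completes the construction of $\sss$.

\medskip
We now finish the proof in both cases. Put $\bb:=(\ff(\bar1)\cap\sss)\setminus\mm$. By (i) and Proposition~\ref{prop},
\begin{equation}\label{eqstage}|\ff|\le|\ff_{\mm\cup\bb}|,\quad\text{with equality only for }\ff=\ff_{\mm\cup\bb}.\end{equation}

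Let $\mu:=\max\{|\mm|,k-3\}$. For each $B\in\bb$, choose a $\mu$-set in $X\setminus B$ that meets every set of $\mm$. All its $(k-1)$-element supersets in $X\setminus B$ belong to $N(\{B\})\setminus N(\mm)$. Their number is $\binom{k-1+d-\mu}d$. This equals $d+1$ for $\mu=k-2$ and $\binom{d+2}2$ for $\mu=k-3$.

On the other hand, the complement in $X$ of a $(k-1)$-set has $k+d$ elements. By (ii), it contains at most $d+1$ sets of $\bb$. Double counting gives
$$|N(\bb)\setminus N(\mm)|\ge\begin{cases}|\bb|&\text{if }|\mm|=k-2,\\[2pt]\frac{d+2}2|\bb|&\text{if }|\mm|\le k-3.\end{cases}$$
Together with \eqref{eqswitch} and \eqref{eqstage}, this proves \eqref{eqmain}. If $|\mm|\le k-3$, then equality forces $\bb=\emptyset$, and \eqref{eqstage} gives $\ff=\ff_{\mm}$.\qed

\end{document}
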